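# Exact limits on gravitational permeability as a substitute for dark matter in scalar-tensor theories

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We consider the static Newtonian limit of scalar-tensor gravity with any number of scalar fields, quadratic kinetic terms, and arbitrary potential and coupling functions. For galaxies of one shape, mass $M$ and size $R$, the mean square velocity $w$ in the ground state derives from a concave non-decreasing function of $R/M$ and $R^3/M$. Conversely, two scalar fields reproduce every such law for uniform spheres, to any accuracy. This gives an exact limit on the Tully-Fisher law $w^2\propto M$. If the law holds for masses between $M_0$ and $M_1$, the surface densities can span at most the factor $\exp[8/(2+\sqrt{4-3\tau})]$, where $\tau=(M_0/M_1)^{3/2}$. This factor lies between 7.38 and 14.4 and is optimal for every $\tau$. On a wider range the normalization of the law must vary, and we find the optimal exponent of this variation. Hence no theory of the class yields the radial acceleration relation as a general law.

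## 1. INTRODUCTION

In scalar-tensor theories the strength of gravity is itself a field and responds to matter. Bashkov and Kozyrev [1] solved the Newtonian limit of Jordan-Brans-Dicke (JBD) theory [2] for several density profiles. They interpreted the scalar field as a gravitational permeability and suggested that it could explain rotation curves without dark matter. A similar idea underlies refracted gravity [3] and its scalar-tensor formulations [4,5]. Burrage, Copeland and Millington [6] fitted rotation curves with a symmetron field.

A fit to individual galaxies is not the whole task. Galaxies obey the baryonic Tully-Fisher law $v^4\propto M$, with residuals that show no trend with size or surface brightness [7]. They also obey the radial acceleration relation [8]. At low accelerations this relation makes the mean square velocity proportional to $\sqrt M$ and independent of size, as does Milgrom's virial relation [9].

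Several obstructions are known. Those of [10,11] rely on a weak-field expansion of the field equations, that of [12] concerns lensing, and those of [13] concern chameleon cosmology. Bruneton and Esposito-Farèse [14] point out that a scalar potential can easily give a $1/r$ force, the difficulty being the factor $\sqrt M$. They also note that the two-field model of Bekenstein [15] obtains this factor from a negative, unstable potential. The energy bounds in [16] likewise concern Lagrangians built to contain the MOND limit. To our knowledge, it has not been determined which velocity laws fully nonlinear couplings and potentials can produce.

In this paper we answer this question for the mean square velocity. We obtain a criterion that is necessary for galaxies of any shape and sufficient for uniform spheres, and we deduce optimal bounds from it. Three ingredients are borrowed. The virial identity comes from Derrick's scaling argument [17], which was extended to fields with sources in [18]. The concavity of a ground-state energy in its linear parameters is standard. Building a model from finitely many supporting planes is the idea of Afriat's theorem [19].

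Sec. 2 and Sec. 3 give the assumptions. The criterion is derived in Sec. 4 and its converse in Sec. 5. In Sec. 6 we find the exact range of the Tully-Fisher law. Approximate laws and rotation curves are treated in Sec. 7.

## 2. ACTION AND FIELD EQUATIONS

We use units $c=G=1$. The tensor-multi-scalar action [20] is

$$S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi}-\frac12\gamma_{ij}(\chi)\,\partial_\mu\chi^i\partial^\mu\chi^j-V(\chi)\right]+S_m\big[e^{2f(\chi)}g_{\mu\nu}\big].\tag{1}$$

Here $\gamma_{ij}$ is a positive definite metric on the space of fields, and $V$ and $f$ are arbitrary smooth functions. The field equations are

$$\mathcal R_{\mu\nu}=8\pi\Big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T+\gamma_{ij}\partial_\mu\chi^i\partial_\nu\chi^j+Vg_{\mu\nu}\Big),\qquad D^\mu\partial_\mu\chi^i=\gamma^{ij}(\partial_jV-T\partial_jf),\tag{2}$$

where $D$ is covariant with respect to both $g$ and $\gamma$.

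The general action of [1] has the gravitational Lagrangian $[\phi\mathcal R-\omega(\phi)(\partial\phi)^2/\phi-\lambda(\phi)]/16\pi$. For $2\omega+3>0$, a conformal transformation turns it into the one-field case of (1), with

$$f=-\tfrac12\ln\phi,\qquad \gamma_{\phi\phi}=\frac{2\omega+3}{16\pi\phi^2},\qquad V=\frac{\lambda}{16\pi\phi^2}.$$

JBD theory has constant $\omega$ and $\lambda=0$. Chameleon, symmetron and $f(\mathcal R)$ models are also of the form (1).

Far from a galaxy the fields tend to a value $\chi_\infty$, the same for all galaxies, at which $f=V=0$. A uniform background density $\rho_b$ is included by replacing $V$ with $V+\rho_bf$. We assume $V\ge0$. This is necessary for a state of lowest energy to exist, since a large region with $V<0$ would lower the energy without bound. Metastable states are discussed in Sec. 6.

## 3. WEAK FIELD APPROXIMATION

Let the fields be static and the matter slow, with $g_{00}=-(1+2U_N)$ and $|U_N|,|f|\ll1$. We do not expand $\gamma$, $V$ or $f$ in powers of $\chi$, so all nonlinear screening effects are kept. Matter moves in the potential $U_N+f(\chi)$, where $\Delta U_N=4\pi\rho$. The scalar equations are the Euler-Lagrange equations of

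$$E=\int d^3x\left[\tfrac12\gamma_{ij}\nabla\chi^i\cdot\nabla\chi^j+V(\chi)+\rho f(\chi)\right].\tag{3}$$

Omitting $V$ as a source of $U_N$ is consistent, because (6) below shows that $\int V$ is smaller than the mass by a factor of order $v^2$.

For one field, with $f$ as the variable, the equation reads

$$\operatorname{div}\big[(2\omega+3)\nabla f\big]-\frac{d\omega}{df}|\nabla f|^2=4\pi\Big(\rho+\frac{dV}{df}\Big).$$

Thus $2\omega+3$ acts as a field-dependent permeability. The spherical JBD solutions of [1] have a constant field outside the body. By Gauss's theorem this requires a compensating point charge at the centre. We admit only fields of finite energy.

The Newtonian potential minimizes $\int(|\nabla U_N|^2/8\pi+\rho U_N)$, which also has the form (3). We may therefore count $U_N$ among the fields and add it to $f$, or leave it out. We write $U=f(\chi)$ in either case. All necessary conditions below hold both for the total force and for its scalar part alone.

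A *ground state* is a minimizer of (3) for the given density and boundary value. Its virial per unit mass is

$$w=\frac1M\int\rho\;\mathbf x\cdot\nabla U\,d^3x,\qquad M=\int\rho\,d^3x.\tag{4}$$

For the total force, the virial theorem identifies $w$ with the mass-weighted mean square velocity of a stationary galaxy. We assume that $\int\rho(\mathbf x)U(\mathbf x/s)\,d^3x$ can be differentiated in $s$ under the integral sign. This holds, for example, if $|\mathbf x|\rho$ and $\nabla U$ are square integrable, or if $U$ is $C^1$ and $\mathbf x\cdot\nabla U$ is bounded.

## 4. ON A RELATION BETWEEN ENERGY AND VELOCITY

Fix a profile $\hat\rho$ of unit mass, with no assumption of symmetry. Consider the galaxies

$$\rho(\mathbf x)=MR^{-3}\hat\rho(\mathbf x/R),$$

labelled by $p=(M,R)$, and choose a ground state for each. Denote the three terms of (3) by $Ma$, $Mb$ and $M\bar U$. The energy per unit mass is

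$$H=a+b+\bar U,\qquad a\ge0,\quad b\ge0.\tag{5}$$

The dilated field $\chi(\mathbf x/s)$ has energy $M(sa+s^3b)+\int\rho(\mathbf x)U(\mathbf x/s)\,d^3x$. This is stationary at $s=1$, so

$$w=a+3b.\tag{6}$$

Now use the ground state of $p$, dilated by $R'/R$, as a trial field for another galaxy $p'=(M',R')$. Its energy is $Ma\,R'/R+Mb\,(R'/R)^3+M'\bar U$. Introduce

$$X=R/M,\qquad Y=R^3/M,$$

and divide by $M'$. We obtain

$$H(p')\le H(p)+a(p)\Big(\frac{X'}X-1\Big)+b(p)\Big(\frac{Y'}Y-1\Big).\tag{7}$$

We call a function $w$ on an open set $\mathcal D$ of pairs $(M,R)$ *admissible* if there are functions $H$, $a\ge0$ and $b\ge0$ that satisfy (6) and (7) for all $p,p'\in\mathcal D$. Inequality (7) says that $H$ is the restriction of a concave non-decreasing function of $X$ and $Y$. Where $H$ is differentiable, $w=X\partial_XH+3Y\partial_YH$.

If $w$ is locally bounded, so are $a$ and $b$. Then (7), used in both directions, shows that $H$ is locally Lipschitz. The two sides of (7) touch at $p'=p$. Hence, almost everywhere along any smooth curve,

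$$dH=a\,d\ln X+b\,d\ln Y.\tag{8}$$

In particular $\partial H/\partial\ln R=w$ at fixed $M$.

As an example, let $V=0$. Then $b=0$, so $H$ depends only on $X$, and almost everywhere $w$ depends only on $M/R$. JBD theory therefore cannot give $w\propto\sqrt M$ on any open set, whatever the function $\omega(\phi)$.

We also allow theories that only approximate a law. A positive continuous function $w$ on $\mathcal D$ is *attainable* for the shape $\hat\rho$ if the following holds. For every compact $Z\subset\mathcal D$ and every $\epsilon>0$, there is a theory (3) in which each galaxy of $Z$ has a ground state whose virial is within $\epsilon$ of $w$.

An attainable law is admissible. To see this, take a sequence of theories with $Z_n$ exhausting $\mathcal D$ and $\epsilon_n\to0$, and subtract from each $H_n$ its value at a fixed point. By (6), $a_n$ and $b_n$ are uniformly bounded on compact sets. By (7), the $H_n$ are then uniformly Lipschitz on compact sets, and a subsequence converges to some $H$. For each $p$, take a limit point of $(a_n(p),b_n(p))$ along this subsequence. Relations (6) and (7) pass to the limit.

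## 5. EXPLICIT MODELS

We now prove the converse for uniform spheres of radius $R$. In this section $w$ is the scalar part of the virial.

Let $w$ be positive, continuous and admissible. Given a compact $Z\subset\mathcal D$, choose a compact neighbourhood $Z'\subset\mathcal D$ of it. Subtracting a constant, we may suppose that $H<0$ on $Z'$.

**Supporting planes.** By (7), each $p$ defines a function $AR'+BR'^3+CM'$, with $A,B\ge0$, that lies above $M'H(p')$ and equals it at $p'=p$. By compactness, for any small $\epsilon'>0$ there are finitely many functions

$$L_j=A_jR+B_jR^3+C_jM,\qquad j=1,\dots,n,$$

such that

$$\Big|\frac1M\min_jL_j-H\Big|<\frac{\epsilon'}2,\qquad \min_jL_j<0\qquad\text{on }Z'.\tag{9}$$

We can increase the $A_j$ slightly so that $A_j=2\pi r_j^2>0$.

**The theory.** Take two fields, with the hyperbolic plane of curvature $-\kappa^2$ as the space of fields. Place points $P_j$ at distances $r_j$ from $O=\chi_\infty$, in distinct directions. If $\vartheta_{ij}$ is the angle between two of these directions, the law of cosines gives

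$$\cosh\big(\kappa\,d(P_i,P_j)\big)\ge(1-\cos\vartheta_{ij})\sinh\kappa r_i\,\sinh\kappa r_j.$$

So $d(P_i,P_j)\to r_i+r_j$ as $\kappa\to\infty$. Fix $0<\zeta<\frac13\min r_j$, and take $\kappa$ so large that $d(P_i,P_j)>r_i+r_j-2\zeta$ for $i\ne j$.

Let $\Theta_j$ be a smooth function supported within distance $\zeta$ of $P_j$, with $0\le\Theta_j\le1$ and $\Theta_j(P_j)=1$. Put

$$V=\frac3{4\pi}\sum_jB_j\Theta_j,\qquad f=\sum_jC_j\Theta_j.\tag{10}$$

In normal coordinates at $O$ we use fields $\chi\in L^6$ of finite energy. In these coordinates $\gamma$ dominates the Euclidean metric. Since $f$ is bounded, a minimizing sequence is bounded in $\dot H^1$, and a subsequence converges weakly and almost everywhere. The gradient term is non-negative and convex in $\nabla\chi$, hence lower semicontinuous. Fatou's lemma applies to the second term of (3), and dominated convergence to the third. Thus ground states exist, and they have $\nabla U\in L^2$.

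**Upper bound.** Let $\chi=P_j$ inside the sphere. Outside, let $\chi$ lie on the geodesic $OP_j$ at distance $r_jR/|\mathbf x|$ from $O$. This geodesic stays farther than $r_i-2\zeta>\zeta$ from every other $P_i$. Moreover $\Theta_j$ vanishes for $|\mathbf x|>R/(1-\zeta/r_j)$. Therefore the ground-state energy satisfies

$$\tilde E\le\min_j\big[A_jR+B_jR^3(1-\zeta/r_j)^{-3}+C_jM\big].\tag{11}$$

**Lower bound.** For an arbitrary field define

$$u_j=\max\{0,\;r_j-\zeta-d(\chi,P_j)\}.$$

As functions of $\chi$, the $u_j$ are 1-Lipschitz, vanish near $O$ and have disjoint supports. Hence $u_j\in L^6$ and

$$\sum_j|\nabla u_j|^2\le\gamma_{kl}\nabla\chi^k\cdot\nabla\chi^l.$$

Let $n_j$ be the average of $\Theta_j(\chi)$ over the sphere, so that $\sum n_j\le1$. Then $u_j\ge r_j-2\zeta$ on a set of volume at least $\frac{4\pi}3R^3n_j$.

We use the isocapacitary inequality [21]: if $u\in L^6$ and $u\ge h>0$ on a set of volume $\frac{4\pi}3r^3$, then $\int|\nabla u|^2\ge4\pi h^2r$. Since $n_j^{1/3}\ge n_j$, it gives

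$$E\ge\sum_jn_j\big[A_j(1-2\zeta/r_j)^2R+B_jR^3+C_jM\big].\tag{12}$$

The right side is at least the smallest of the brackets, because that bracket is negative on $Z'$. By (9), (11) and (12), for small $\zeta$ the function $\tilde H=\tilde E/M$ is within $\epsilon'$ of $H$ on $Z'$.

**The velocities.** Let $\tilde w$ be the virial of any ground state of (10) at $p\in Z$. For every real $\delta$ we have $e^\delta-1\le(e^{3\delta}-1)/3$. So (6) and (7) imply

$$\tilde H(M,Re^\delta)-\tilde H(M,R)\le\tilde w\,\frac{e^{3\delta}-1}3.$$

For small $\delta$ the left side is within $2\epsilon'$ of

$$H(M,Re^\delta)-H(M,R)=\delta\,[w(p)+o(1)],$$

uniformly on $Z$. Positive and negative $\delta$ give lower and upper bounds on $\tilde w$. Choosing first $|\delta|$ and then $\epsilon'$ small, we get $|\tilde w-w|<\epsilon$ on $Z$.

Together with Sec. 4 this proves the following.

**Theorem 1.** *The virial of the ground states of any theory (3) is admissible, and so is any law attainable for some shape. Every positive continuous admissible law is attainable for uniform spheres with two scalar fields.*

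In the models (10) the force is concentrated near the surface of the sphere. They are not proposed as realistic galaxies. They show that (6) and (7) are the only restrictions valid for all theories and shapes.

## 6. THE TULLY-FISHER LAW

Let $\Sigma=M/R^2$. Consider the band

$$M_0<M<M_1,\qquad \Sigma_1/\Lambda<\Sigma<\Sigma_1,\tag{13}$$

where $M_0=0$ is allowed. Use the coordinates

$$m=\ln(M/M_1),\qquad \sigma=\tfrac12\ln(\Sigma_1/\Sigma).$$

The band becomes $m_0<m<0$, $0<\sigma<\ell$, with $\ell=\frac12\ln\Lambda$. Constant factors in $X$ and $Y$ do not affect (7), so we may take

$$X=e^{\sigma-m/2},\qquad Y=e^{3\sigma+m/2},\qquad dH=w\,d\sigma+\tfrac12(b-a)\,dm.\tag{14}$$

Suppose that $w\propto\sqrt M$ is admissible on the band. Rescaling $H$, we take $w=e^{m/2}$.

**First order.** By (14),

$$H=e^{m/2}\sigma+\eta(m),\qquad \eta'=\tfrac12e^{m/2}(4q-1),\tag{15}$$

where the second equation defines $q(m)$. Put $\theta=b/w$, so that $a=w(1-3\theta)$. Comparing (15) with (14), wherever $\eta'$ exists, gives

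$$\theta=q(m)+\sigma/4.$$

The conditions $a,b\ge0$ mean $0\le\theta\le1/3$ for all $0<\sigma<\ell$. Hence

$$0\le q\le\frac13-\frac\ell4,\qquad\text{and so}\qquad \ell\le\frac43.\tag{16}$$

**Second order.** By (7), $\eta$ is locally the sum of a concave function and a quadratic one. It therefore has a second-order Taylor expansion almost everywhere. Also $q$ is locally of bounded variation, and the singular part of its derivative is non-positive.

At a point with such an expansion, apply (7) to the displacement $(\mu,\delta)$ in $(m,\sigma)$. The first-order terms cancel. We have $H_{\sigma\sigma}=0$, $H_{m\sigma}=w/2$ and $H_{mm}=w(\theta-\frac14+2q')$. The second-order terms then give $Q\ge0$, where

$$Q=(1-3\theta)\Big(\delta-\frac\mu2\Big)^2+\theta\Big(3\delta+\frac\mu2\Big)^2-\Big(\theta-\frac14+2q'\Big)\mu^2-\mu\delta.$$

Up to a positive factor and a linear change of variables, $-Q$ is the Hessian of $H$ in $(X,Y)$. For $\mu=2$,

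$$Q=(1+6\theta)\delta^2-4(1-3\theta)\delta+2(1-3\theta)-8q'.$$

Minimizing over $\delta$, we see that $Q$ is a non-negative form exactly when $\theta>-1/6$ and

$$q'\le-F(\theta),\qquad F(\theta)=\frac{(1-3\theta)(1-12\theta)}{4(1+6\theta)}.\tag{17}$$

Let $\ell>1$. Then (16) gives $q\le\frac13-\frac\ell4<\frac1{12}$, so $F(q)>0$. Letting $\sigma\to0$ in (17), we obtain $q'\le-F(q)$. Define

$$J(q)=\int_0^q\frac{d\theta}{F(\theta)}=\frac23\ln\frac{(1-3q)^2}{1-12q}.$$

The function $J(q(m))$ is non-increasing, and its derivative is at most $-1$ almost everywhere. With (16) this gives

$$\ln\frac{M_1}{M_0}\le J\Big(\frac13-\frac\ell4\Big)=\frac23\ln\frac{3\ell^2}{16(\ell-1)}.$$

In terms of $\tau=(M_0/M_1)^{3/2}$, this says $16(\ell-1)\le3\tau\ell^2$. Since $\ell\le4/3$, it is equivalent to

$$\ell\le\ell_*=\frac4{2+\sqrt{4-3\tau}}.\tag{18}$$

If $\ell\le1$, then (18) holds trivially.

**The bound is reached.** Define $q$ on the whole line by

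$$J(q(m))=-m\quad(m\le0),\qquad q(m)=-m/4\quad(m\ge0).$$

This function is decreasing, and it is $C^1$ because $F(0)=1/4$. On $m_0<m<0$ it satisfies $0<q<\frac13-\frac{\ell_*}4$. Define $H$ by (15) on the region

$$\mathcal S=\{\sigma\ge0,\ \ 0\le\theta\le1/3\}.$$

This region contains the band of width $\ell_*$.

The function $F$ decreases on $[0,\frac1{12}]$ and is non-positive on $[\frac1{12},\frac13]$. In $\mathcal S$ we therefore have $F(\theta)\le F(q)=-q'$ for $m\le0$, and $F(\theta)\le F(0)=-q'$ for $m\ge0$. By (17), the Hessian of $H$ in $(X,Y)$ is negative semidefinite on $\mathcal S$.

To obtain the global inequality (7), we extend $H$ to the convex set $\Omega=\{XY\ge1,\ X\ge1\}$, which contains $\mathcal S$. The set $\Omega\setminus\mathcal S$ has two parts.

*The part $\theta>1/3$.* It is bounded by the curve $\sigma=\frac43-4q(m)$. Along this curve $\sigma$ increases with $m$, and $Y$ increases from $0$ to $\infty$. At fixed $Y$, $\theta$ increases with $X$. On the curve $\partial_XH=a/X=0$, so we continue $H$ as a function of $Y$ alone. Its derivative is the value of $b/Y=\frac13e^{-3\sigma}$ on the curve, which decreases with $Y$. The continuation is thus concave.

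*The part $\theta<0$.* It is the set $Y>X^7$, $X\ge1$, bounded by the line $\sigma=m\ge0$. On this line $\partial_YH=0$ and $\partial_XH=a/X=1$. We continue $H$ as $X+\text{const}$.

The extended function has a locally Lipschitz gradient and a negative semidefinite Hessian almost everywhere in $\Omega$. It is therefore concave. Its tangent planes give (7) on the band, with $a,b\ge0$ and $a+3b=e^{m/2}$. By Theorem 1 we arrive at the following result.

**Theorem 2.** *If the law $w\propto\sqrt M$ holds in some theory (3), or is attainable, on the band (13) for galaxies of any one shape, then*

$$\Lambda\le\exp\frac8{2+\sqrt{4-3(M_0/M_1)^{3/2}}}.\tag{19}$$

*Conversely, whenever (19) holds, the law is attainable for uniform spheres with two scalar fields.*

The right side of (19) falls from $e^{8/3}\approx14.4$ for a very narrow range of masses to $e^2\approx7.39$ for $M_0=0$. For one decade of masses it is already below $7.5$.

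The converse concerns the scalar part of the virial. The Newtonian part, $3M/5R$, is smaller by a factor proportional to $\sqrt\Sigma$, and (19) does not depend on $\Sigma_1$. So the bound is also optimal for the total virial in the limit of low surface density.

A similar bound holds for metastable states, with $V$ of either sign. Suppose that we have a family of local minima of (3), regular enough that $H$ is $C^2$ and that (7) holds for $p'$ near $p$. Then (6), (15), (17) and $a\ge0$ remain valid. The condition $\theta\ge0$ is replaced by $\theta>-1/6$, so (16) becomes $-\frac16\le q\le\frac13-\frac\ell4$ and $\ell\le2$. Subtracting $J(-1/6)=\frac23\ln\frac34$ in the integration gives

$$\ell\le\frac2{1+\sqrt{1-\tau}}.$$

For a wide range of masses the limit on $\Lambda$ is again $e^2$.

## 7. THE ROTATION CURVES OF GALAXIES

Observed laws are approximate. Suppose only that an admissible $w$ satisfies

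$$k\le w/\sqrt M\le Kk\tag{20}$$

on the band (13). Put $\nu=\sqrt{M_0/M_1}$ and assume $K\nu<1$. Normalize $k\sqrt{M_1}=1$. By shrinking the band slightly and passing to the limit, we may assume that it is closed and that $M_0>0$.

Let $u=\ln K$, and suppose that $\ell>4u/3$. We integrate $dH$ around a hexagon in the $(m,\sigma)$ plane that starts at $(0,\ell-u/3)$. The hexagon lies in the band because $K\nu<1$. On each side we use (8), (14), (20) and $-w\le b-a\le w/3$.

| Side | End point | Upper bound on the change of $H$ |
|---|---|---|
| $m=0$ | $(0,u)$ | $-(\ell-4u/3)$ |
| $X$ fixed, $Y$ decreasing | $(-2u,0)$ | $0$ |
| $\sigma=0$ | $(m_0,0)$ | $1-K\nu$ |
| $m=m_0$ | $(m_0,\ell)$ | $K\nu\ell$ |
| $\sigma=\ell$ | $(-2u,\ell)$ | $(1-K\nu)/3$ |
| $Y$ fixed, $X$ decreasing | $(0,\ell-u/3)$ | $0$ |

The total change is zero, so

$$\Big(\ell-\frac43\Big)(1-K\nu)\le\frac43\ln K.$$

This inequality also holds, trivially, when $\ell\le4u/3$.

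In the opposite direction, the function $H=Y-1/X$ is concave and increasing. It gives the admissible law $w=e^{m/2}(e^{-\sigma}+3e^{3\sigma})$. On the band $-3\ell/4<\sigma<\ell/4$, the factor in parentheses lies between $1$ and $4e^{3\ell/4}$. We have proved the following.

**Theorem 3.** *If the ground states of a theory (3), or an attainable law, satisfy (20) on the band (13) with $K\nu<1$, then*

$$\ln\Lambda\le\frac83\left(1+\frac{\ln K}{1-K\nu}\right).\tag{21}$$

*For $M_0=0$, the Tully-Fisher normalization $M/w^2$ therefore varies by at least the factor $\Lambda^{3/4}/e^2$. The exponent $3/4$ is optimal, since a variation of at most $16\Lambda^{3/4}$ is attainable.*

We apply this to rotation curves. The radial acceleration relation [8] gives the centripetal acceleration $g$ in terms of the Newtonian acceleration $g_N$ of the baryons:

$$g=\sqrt{a_0g_N}\;\frac z{1-e^{-z}},\qquad z=\sqrt{g_N/a_0}.\tag{22}$$

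Take similar spheres, or similar thin discs with inward $g_N$, such that $g_N\le a_0$ throughout the matter. Then $w$ is the mass average of $rg$. By scaling, the mass average of $r\sqrt{a_0g_N}$ equals $\sqrt{a_0M}$ times a constant that depends only on the shape. The last factor in (22) lies between $1$ and $1.582$. So (20) holds with $K=1.582$, and for three decades of masses (21) gives

$$\Lambda<53.$$

At lower accelerations $K\to1$, and (21) tends to $\Lambda\le14.4$. The same argument applies to any interpolating function with the limit $g\simeq\sqrt{a_0g_N}$. For comparison, the galaxies of the SPARC sample span about four decades in surface brightness [22].

Thus no choice of $\omega(\phi)$ and $\lambda(\phi)$ in the action of [1], and no addition of further fields of the type (1), makes (22) a general law for the ground states. This includes the symmetron of [6]. Fits to individual galaxies are not excluded. We have not analysed a catalogue, which would require measuring $w$ and allowing for differences of shape and environment. We also do not know whether (19) remains optimal for a single field or for discs.

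The assumptions show where an alternative must lie. The argument does not cover non-quadratic kinetic terms [23], vector fields, time-dependent condensates, or separate screening of individual stars. Nor does it cover a permittivity prescribed directly as a function of density [3]. Within the static theories (3), a scalar permeability can give the Tully-Fisher law on exactly the range (19) of surface densities.
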